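\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Sharp Flux-Across-Surfaces Theorem for a Dirac Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the flux-across-surfaces theorem for the Dirac equation with a static potential of the form $Z/r+O(r^{-1-\epsilon})$, with no smoothness assumption. For scattering states of compact energy support it suffices that the initial probability outside the ball of radius $R$ is $o(R^{-1/3})$. This is optimal: for each such potential the theorem is false with $O(R^{-1/3})$. Averaged over the distance of the detector, it holds with no localization at all. We also extend the theorem of D\"urr and Pickl, which has no energy cutoff, from smooth potentials of order $r^{-4-\epsilon}$ to sums of a Coulomb potential, a regular short-range four-potential and a rough potential of order $r^{-3/2-\epsilon}$.
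\end{abstract}

\section{Introduction}

A detector sits at a fixed place and fires at a random time, while scattering theory describes the particle at a fixed, very late time. The flux-across-surfaces theorem, conjectured by Combes, Newton and Shtokhamer \cite{CNS}, connects the two descriptions. It says that the flux through a distant piece of a sphere, integrated over time, tends to the probability that the outgoing momentum points towards that piece.

For the Schr\"odinger equation the free case is due to \cite{DDGZ}. Potentials decaying faster than $r^{-4}$ are treated without energy cutoff in \cite{TDM,DAP,DMP}, and Nagao \cite{Nagao} treats the signed flux for decay faster than $r^{-3}$. With an energy cutoff, Amrein and Zuleta \cite{AZ} and Amrein and Pearson \cite{AP} reach slowly decaying and long-range potentials. They need smoothness of the slowly decaying part, and a weight $\langle x\rangle^s$ on the state or its asymptote with $s>5/3$ at best; see the survey in \cite[Section 5]{PU}. For the Dirac equation the only result known to us is that of D\"urr and Pickl \cite{DP}, for smooth four-potentials decaying faster than $r^{-4}$. They mention the possibility that in the relativistic case the theorem might be nearly equivalent to asymptotic completeness. We determine how far this is true.

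Let $r=|\x|$, $\omega=\x/r$, $\langle x\rangle=(1+r^2)^{1/2}$ and $E=\sqrt{k^2+m^2}$, with $m>0$. On $L^2(\mathbb R^3,\mathbb C^4)$ we study
$$\psi_t=e^{-itH}\psi,\qquad H=H_0+V,\qquad H_0=-i\al\cdot\nabla+\beta m,$$
where $V(\x)$ is a measurable Hermitian $4\times4$ matrix. The flux is $\jj=\langle\psi_t,\al\psi_t\rangle_{\mathbb C^4}$. Since $|\jj|\le|\psi_t|^2$, supports propagate with speed at most one.

\medskip\noindent{\bf Condition S.} $H$ is self-adjoint on the Sobolev space $H^1$, and there are $Z\in\mathbb R$, $\rho>1$ and $R_0\ge1$ with
$$|V(\x)-Z/r|\le Cr^{-\rho}\qquad(r\ge R_0).$$

\noindent{\bf Condition S$'$.} Condition S holds, and for $r\ge R_0$ we have $V=Z/r+A_0+\mathbf A\cdot\al+V_2$ with real $A_\mu\in C^2$ and
$$|\partial^\gamma A_\mu|\le Cr^{-\rho-|\gamma|}\quad(|\gamma|\le2),\qquad |V_2|\le Cr^{-\rho-1/2}.$$

Both conditions hold for finite sums of Coulomb potentials with charges of modulus less than $\sqrt3/2$. We may assume $\epsilon:=\rho-1\le1/4$.

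We use two known facts, valid under Condition S. The first is the limiting absorption principle \cite{GM}, in the form of Kato smoothness. The eigenvalues of $H$ do not accumulate in $(m,\infty)$, so the set $\mathcal O=(m,\infty)\setminus\sigma_p(H)$ is open. For $\chi\in C_c^\infty(\mathcal O)$ and $s>1/2$,
\begin{equation}\label{kato}
\int_{\mathbb R}\|\langle x\rangle^{-s}\chi(H)e^{-itH}\phi\|^2dt\le C\|\phi\|^2 .
\end{equation}
Under mild local assumptions $\mathcal O=(m,\infty)$ \cite{BG}. We say that $\psi$ has \emph{compact energy support} if $\psi=\chi(H)\psi$ for some such $\chi$.

The second fact is asymptotic completeness. Let $\mathcal U_t$ be the Fourier multiplier $\exp(-iEt-iZ(E/k)\log t)$ on the positive energy subspace of $H_0$. Then the strong limit $\Omega_+=\lim_{t\to\infty}e^{itH}\mathcal U_t$ exists, intertwines $H_0$ and $H$, and maps isometrically onto the absolutely continuous subspace of $H$ in $(m,\infty)$. See \cite{Thaller,GY} for the Coulomb tail and \cite{GM} for the remaining part of $V$. The vectors $\psi=\Omega_+\psi_\out$ are the \emph{scattering states}. For $Z=0$, $\Omega_+$ is the ordinary wave operator.

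Section 2 states the results and Section 3 proves them. The proofs of three lemmas are deferred to the Appendix.

The main obstacle is that a wave can concentrate on a sphere which it touches tangentially. This is the mechanism behind the loss of $1/6$ of a derivative in boundary traces for the wave equation \cite{Tataru}. We must show that a rough short-range potential produces very few such waves. Lemma \ref{radiation} does so by a radiation estimate of the type of Ikebe and Sait\=o \cite{IS}, which becomes much stronger after integration over the energy. Its proof borrows the weight $r$ and the energy flux through outgoing cones from the method of Dafermos and Rodnianski \cite{DR}; see also \cite{Yang} for wave equations with lower order terms. For the theorem without cutoff we use Cook's method and Rosenblum's lemma from trace class scattering theory \cite[Section XI.3]{RS}.

\section{The Theorems}

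For a measurable set $S\subset\Sp$ and $t_i\in\mathbb R$ put
$$\Phi_R(S)=\int_{t_i}^\infty\!\!\int_S\jj(R\omega,t)\cdot\omega\,R^2d\omega\,dt,\qquad
\Phi^{\rm abs}_R(S)=\int_{t_i}^\infty\!\!\int_S|\jj(R\omega,t)|\,R^2d\omega\,dt .$$
All our states lie in $H^1$, so their restrictions to spheres are defined. As in \cite{DP}, the assertion to be proved is that for all $S$ and $t_i$
\begin{equation}\label{fas}
\lim_{R\to\infty}\Phi^{\rm abs}_R(S)=\lim_{R\to\infty}\Phi_R(S)=\sigma(S):=\int_S\int_0^\infty|\widehat\psi_\out(k\omega)|^2k^2dk\,d\omega .
\end{equation}

\begin{thm}\label{main}
Let $V$ satisfy Condition S.
\begin{description}
\item[(a)] Let $\psi$ be a scattering state of compact energy support with
\begin{equation}\label{tail}
\int_{r>R}|\psi|^2d^3x=o(R^{-1/3}).
\end{equation}
Then (\ref{fas}) holds.
\item[(b)] For every scattering state of compact energy support,
$$\lim_{T\to\infty}\frac1T\int_T^{2T}\Big(|\Phi^{\rm abs}_R(S)-\sigma(S)|+|\Phi_R(S)-\sigma(S)|\Big)dR=0 .$$
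\item[(c)] There is a scattering state of compact energy support which satisfies (\ref{tail}) with $O$ in place of $o$, and for which, with $t_i=0$,
$$\limsup_{R\to\infty}\Phi_R^{\rm abs}(\Sp)>\sigma(\Sp).$$
\end{description}
\end{thm}

Write $\chi(E)=\int\widehat\chi(s)e^{iEs}ds$. Finite propagation speed gives
\begin{equation}\label{local}
\|1_{r>2R}\,\chi(H)\,1_{r\le R}\|\le\int_{|s|\ge R}|\widehat\chi(s)|ds=O(R^{-n})\quad\text{for all }n .
\end{equation}
Hence (a) applies to $\psi=\chi(H)\phi$ whenever $\langle x\rangle^{1/6}\phi\in L^2$. These states are dense among the scattering states. By (c), no smaller exponent than $1/6$ will do. Thus asymptotic completeness does not imply (\ref{fas}), even for $V=0$ and compact energy support, although (b) shows that the failure is confined to a sparse set of radii.

\subsection{The theorem without energy cutoff}

\begin{thm}\label{nocut}
Let $V$ satisfy Condition S$'$. Let $\psi$ be a scattering state with $\widehat\psi_\out\in C^2(\mathbb R^3\setminus\{0\})$ and
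\begin{equation}\label{class}
|\partial^\gamma\widehat\psi_\out(\kk)|\le Ck^{-|\gamma|}\langle k\rangle^{-3}\qquad(|\gamma|\le2).
\end{equation}
Then (\ref{fas}) holds.
\end{thm}

This contains Theorem 2.1 of \cite{DP}: the potentials used there are admissible as $V_2$, and the class $\mathcal G$ used there satisfies (\ref{class}). Resonances and eigenvalues at the threshold $m$ are allowed.

Two questions remain open. We do not know whether Theorem \ref{nocut} holds under Condition S alone. Also, Theorem \ref{main}(c) concerns $\Phi_R^{\rm abs}$, and we do not claim that (\ref{tail}) is optimal for the signed flux by itself.

\section{The proof}

\subsection{Heuristics}

A wave crossing the sphere transversally contributes about its probability to $\Phi_R^{\rm abs}$. A packet tangent to the sphere can stay in a layer of thickness $R^{1/3}$ for a time $R^{2/3}$, and contributes $R^{1/3}$ times its probability. Such a packet either starts at a distance of order $R$, which explains (\ref{tail}), or is deflected by the potential. Duhamel's formula bounds the deflected amplitude by $R^{1-\rho}$, which suffices only for $\rho>7/6$. But a weak static potential can deflect a radial wave efficiently only in a narrow band of energies. After integration over the energy the amplitude turns out to be $O(R^{-1/2})$ for every $\rho>1$.

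\subsection{The stationary phase}

Fix $t_i$ and put
$$\|\psi\|_R^2=\int_{t_i}^\infty\!\!\int_{\Sp}|\psi_t(R\omega)|^2R^2d\omega\,dt .$$
The flux is a bounded quadratic form. So replacing $\psi$ by $\psi'$ changes $\Phi_R$ and $\Phi_R^{\rm abs}$ by at most
\begin{equation}\label{cont}
C\|\psi-\psi'\|_R\big(\|\psi\|_R+\|\psi'\|_R\big).
\end{equation}
Let $J=\al\cdot\omega$ and
$$\Theta(E,r)=kr-\frac{ZE}k\log r,\qquad (I_Ra)(t,\omega)=\frac1{\sqrt{2\pi}}\int_m^\infty e^{i\Theta(E,R)-iEt}a(E,\omega)\,dE .$$
We say that a function $\psi_t(\x)$ \emph{has the far field} $a\in L^2(dE\,d\omega)$ if $(kJ+\beta m)a=Ea$ and
$$R\psi_t(R\omega)-(I_Ra)(t,\omega)\to0\quad\text{in }L^2([t_i,\infty)\times\Sp)\text{ as }R\to\infty .$$

\begin{lem}\label{far}
(i) A scattering state which has a far field satisfies (\ref{fas}).

(ii) If each $\psi_n$ has a far field and $\lim_n\limsup_R\|\psi-\psi_n\|_R=0$, then $\psi$ has a far field.
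\end{lem}

\noindent{\it Proof.} We have $\partial_Ek=E/k$ and $\partial_E^2k=-m^2/k^3$. For $t>R$ let $E_*(t)$ solve $E/k=t/R$. Take $a\in C_c^\infty((m,\infty)\times\Sp)$ and put the logarithmic part of $\Theta$ into the amplitude, whose derivatives then grow only like powers of $\log R$. Stationary phase gives
\begin{equation}\label{sp}
I_Ra=1_{t>R}\,e^{i\gamma_R(t)}|\dot E_*(t)|^{1/2}a(E_*(t),\omega)+o(1)\quad\text{in }L^2(\mathbb R\times\Sp),
\end{equation}
with real $\gamma_R$. Both $I_R$ and the leading term are isometries, so (\ref{sp}) holds for all $a\in L^2$. In the same way one gets Dollard's formula \cite{Dollard}: with $\kk/E=\x/t$,
\begin{equation}\label{cones}
\mathcal U_t\psi_\out=1_{r<t}\,\frac{E^{5/2}}{m(it)^{3/2}}\,e^{i(kr-Et)-iZ(E/k)\log t}\,\widehat\psi_\out(\kk)+o(1)\quad\text{in }L^2(\mathbb R^3).
\end{equation}

The anticommutator of $\al$ with $kJ+\beta m$ is $2k\omega$. Hence a far field obeys $\langle a,\al a\rangle=(k/E)\,\omega|a|^2$. By (\ref{cont}) and (\ref{sp}), both $\Phi_R(S)$ and $\Phi_R^{\rm abs}(S)$ tend to $\mu(S)=\int_S\int(k/E)|a|^2dE\,d\omega$. To identify $\mu$, consider
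$$\frac1T\int_{t_i}^T\int_{R_1\le r\le T,\ \omega\in S}|\psi_t|^2d^3x\,dt .$$
For each $R_1$ this tends to $\sigma(S)$ as $T\to\infty$, by (\ref{cones}). Now integrate over $t$ first and use (\ref{sp}). Up to an error which vanishes as $R_1\to\infty$, uniformly in $T$, we obtain
$$\frac1T\int_{R_1}^Tdr\int_S\int 1_{rE/k\le T}\,|a|^2dE\,d\omega ,$$
which tends to $\mu(S)$. This proves (i). In (ii), formula (\ref{sp}) gives $\|a_n-a_l\|=\lim_R\|\psi_n-\psi_l\|_R$. So the far fields $a_n$ converge, and their limit is a far field of $\psi$. \hfill$\Box$

\subsection{Estimates for arbitrary states}

Fix $\chi\in C_c^\infty(\mathcal O)$. Constants may depend on $\chi$, $V$ and $t_i$, and $R$ is large. The following standard refinement of (\ref{kato}) is proved in Appendix \ref{app1}.

\begin{lem}\label{smooth}
For $L\ge1$ we have $\int_{\mathbb R}\|1_{r\le L}\,\chi(H)e^{-itH}\phi\|^2dt\le CL\|\phi\|^2$.
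\end{lem}

To pass from a ball to a single sphere we use a trace inequality.

\begin{lem}\label{trace}
For $y\in H^1$, $E\in\operatorname{supp}\chi$ and $0<\delta\le1$,
$$\int_{r=R}|y|^2\le CR^{1/3}\big(\delta\|y\|^2+\delta^{-1}\|(H_0-E)y\|^2\big).$$
\end{lem}

\noindent{\it Proof.} The coefficients of $y$ and $\widehat y$ with respect to a spherical harmonic of degree $\ell$ are related by
$$R\,y_\ell(R)=i^\ell\int_0^\infty\sqrt{pR}\;\mathrm J_{\ell+1/2}(pR)\;p\,\widehat y_\ell(p)\,dp .$$
The Bessel functions satisfy $|\mathrm J_\nu(x)|\le x^{-1/3}$ for all $\nu,x>0$ \cite{Landau}. By Minkowski's inequality the norm of $y$ on the sphere is therefore at most
$$R^{1/6}\int_0^\infty p^{1/6}\|p\,\widehat y(p\,\cdot)\|_{L^2(\Sp)}\,dp .$$
Apply the Schwarz inequality with the weight $\delta^2+(p-k)^2$. We have $\int p^{1/3}(\delta^2+(p-k)^2)^{-1}dp\le C/\delta$, and $|p-k|\,|\widehat y|$ is bounded by a constant times the modulus of the Fourier transform of $(H_0-E)y$. \hfill$\Box$

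\medskip
Let $\zeta_R(r)$ be a cutoff supported in $[R/2,2R]$, with $\zeta_R(R)=1$ and $|\zeta_R'|\le C/R$. Let $y(E)$ be the Fourier transform in time of $\zeta_R\chi(H)e^{-itH}\phi$, where $\|\phi\|=1$. Since $V=O(1/r)$, Lemma \ref{smooth} gives $\int\|y\|^2dE\le CR$ and $\int\|(H_0-E)y\|^2dE\le C/R$. Lemma \ref{trace} with $\delta=1/R$ yields, for every $\phi\in L^2$,
\begin{equation}\label{sixth}
\|\chi(H)\phi\|_R\le CR^{1/6}\|\phi\| .
\end{equation}

\subsection{The radial equation}\label{radial}

Now let $\|\phi\|=1$, and let $\phi$ be supported in $r\le D$. We assume $D\ge D_0$, with $D_0$ large and fixed. No constant below depends on $D$ or $\phi$. For $\psi=\chi(H)\phi$ we have
$$\psi_t=\int_{\mathbb R}\widehat\chi(t-s)e^{-isH}\phi\,ds=\psi_t^++\psi_t^-,$$
where $\psi^\pm_t$ is the integral over $\pm s>0$. Integration by parts gives $(i\partial_t-H)\psi^\pm_t=\pm i\widehat\chi(t)\phi$. In particular, for all $n$,
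\begin{equation}\label{plus}
\|\psi_t^+-1_{t>0}\psi_t\|_{H^1}\le C_n\langle t\rangle^{-n}.
\end{equation}
For $R\ge8D$ and $|s|\le R/4$ the function $e^{-isH}\phi$ vanishes on $r>R/2$. So on that region $\psi_t^-$ and $H\psi_t^-$ have norm $O((R+|t|)^{-n})$ for $t\ge t_i$. The $H^1$ trace theorem gives
\begin{equation}\label{minus}
\|\psi^-\|_R\le C/R\qquad(R\ge8D).
\end{equation}
Let $u(E)=(2\pi)^{-1/2}\int e^{iEt}\psi^+_tdt$. It vanishes for $E\notin\operatorname{supp}\chi$. By Lemma \ref{smooth} and (\ref{plus}),
\begin{equation}\label{u}
(H-E)u=-\frac{i\chi(E)}{\sqrt{2\pi}}\,\phi,\qquad\int\|1_{r\le L}u\|^2dE\le CL\quad(L\ge1).
\end{equation}
Thus $u\in L^2(dE;H^1_{\rm loc})$.

In polar coordinates \cite[Section 4.6]{Thaller},
$$rH_0r^{-1}=-iJ\partial_r-\Lambda/r+\beta m,\qquad\Lambda=-iJ(1+\boldsymbol\Sigma\cdot\mathbf L),$$
where $\boldsymbol\Sigma/2$ is the spin and $\mathbf L$ the orbital angular momentum. The operator $\Lambda$ is self-adjoint on $L^2(\Sp,\mathbb C^4)$, has compact resolvent, and anticommutes with $J$ and $\beta$. The letter $P$ will always denote a spectral projection of $\Lambda^2$. It commutes with $J$, $\beta$, $\Lambda$ and $H_0$. For $r>D$ put
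$$\widetilde K=\sqrt{(E-Z/r)^2-m^2},\qquad M=\Big(\frac{E-Z/r-\beta m}{\widetilde K}\Big)^{1/2},\qquad W=e^{-i\Theta}Mru .$$
The matrix $M$ has the form $e^{\vartheta\beta}$ with real $\vartheta$, so $M^{-1}J=JM$ and $M^{-1}\Lambda=\Lambda M$. A prime denotes $\partial_r$, and we set
$$K=\Theta'=k-\frac{ZE}{kr},\qquad\Pi=\frac{1-J}2,\qquad B=\frac\Lambda r,\qquad v=\Pi W .$$
The component $v$ is the incoming part of the wave. Multiplying $r(H-E)u=0$ by $M^{-1}$ gives
\begin{equation}\label{sys}
W'=iJ\cA W+F,\qquad\cA=2K\Pi+B,\qquad F=iJQW .
\end{equation}
Here $Q=\widetilde K-K-M^{-1}(V-Z/r)M^{-1}-i\vartheta'J\beta$ is a Hermitian matrix, and
$$|Q|+|\partial_kQ|\le Cr^{-\rho}$$
for energies near $\operatorname{supp}\chi$.

We use $k$ in place of $E$ as the variable, and regard $W(r)$ as an element of $\mathfrak h=L^2(\mathbb R_k\times\Sp,\mathbb C^4)$ with compact support in $k>0$. For functions of $r$ such as $W$, $v$ and $F$, the symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathfrak h$. By (\ref{u}),
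\begin{equation}\label{apriori}
\int_D^L|W|^2dr\le CL .
\end{equation}
The next lemma is the main estimate. Its proof is in Appendix \ref{app2}.

\begin{lem}\label{radiation}
$\displaystyle\int_{2D}^\infty\big(|v|^2+|BW|^2\big)dr\le CD$.
\end{lem}

\subsection{Flux across surfaces for localized states}

\begin{lem}\label{compact}
Let $\phi$ be supported in $r\le D$, with $D\ge D_0$. Then $\chi(H)\phi$ has a far field, and
\begin{equation}\label{uniform}
\|\chi(H)\phi\|_R\le C\Big(1+R^{1/6}\min(1,D/R)^{1/4}\Big)\|\phi\| .
\end{equation}
\end{lem}

\noindent{\it Proof.} Let $\|\phi\|=1$. By (\ref{sys}) and Lemma \ref{radiation}, $v$ and $v'$ are square integrable at infinity, so $v(r)\to0$ in $\mathfrak h$. If $P$ has finite rank, then $(P(1-\Pi)W)'=iPBv+P(1-\Pi)F$ is integrable, so $PW(r)$ converges. For $X=(1-P)W$ we have
$$|X|^2=\langle X,JX\rangle+2|\Pi X|^2,\qquad\langle X,JX\rangle'=2\re\langle X,JF\rangle .$$
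Hence
$$\limsup_{r\to\infty}|X(r)|^2\le|X(2D)|^2+2\int_{2D}^\infty|X|\,|F|\,dr .$$
The right side tends to zero as $P\uparrow1$, by dominated convergence. So $W(r)$ has a limit $W_\infty=JW_\infty$. Since $R\psi^+_t(R\omega)=I_R(M^{-1}W(R))$ and (\ref{minus}) holds, $\chi(H)\phi$ has the far field $a=M_\infty^{-1}W_\infty$. Indeed $(E-\beta m)a=kM_\infty W_\infty=kJa$.

For $R<8D$ the bound (\ref{uniform}) follows from (\ref{sixth}). For $R\ge8D$ it suffices to bound $|W(R)|$. Let $P$ project onto $|\Lambda|\le k_{\min}R/2$, where $k_{\min}$ is the smallest momentum allowed by $\chi$. On $[R,2R]$ the quantity $e=\langle PW,(k+B)PW\rangle$ is comparable to $|PW|^2$. Equation (\ref{sys}) reads
$$W'=iJ(k+B)W-ikW+O(1/r)W,$$
so $|e'|\le C|W|^2/R$. By (\ref{apriori}), both the mean and the variation of $e$ on $[R,2R]$ are bounded. Thus $|PW(R)|\le C$.

For the other modes put $y=\zeta_R(1-P)u$. Lemma \ref{radiation} gives $\int\|y\|^2dE\le CD$, and (\ref{u}) gives $\int\|(H_0-E)y\|^2dE\le C/R$. Lemma \ref{trace} with $\delta=(RD)^{-1/2}$ yields $|(1-P)W(R)|^2\le CR^{1/3}(D/R)^{1/2}$. \hfill$\Box$

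\medskip\noindent{\it Proof of Theorem \ref{main}(a) and (b).} Let $\psi=\chi(H)\psi$ and $\psi_n=\chi(H)1_{r\le2^n}\psi$. By Lemma \ref{compact} each $\psi_n$ has a far field. For dyadic $D$ write $\|1_{D/2<r\le D}\psi\|=\varepsilon_DD^{-1/6}$. Then (\ref{uniform}) gives, uniformly in $R$,
$$\|\psi-\psi_n\|_R\le C\sum_{D>2^n}\varepsilon_D\Big(D^{-1/6}+\min\big\{(R/D)^{1/6},(D/R)^{1/12}\big\}\Big)\le C\sup_{D>2^n}\varepsilon_D .$$
Condition (\ref{tail}) implies $\varepsilon_D\to0$, so (a) follows from Lemma \ref{far}.

Without (\ref{tail}), Lemma \ref{smooth} still gives
$$\frac1T\int_T^{2T}\|\psi-\psi_n\|_R^2dR\le C\|1_{r>2^n}\psi\|^2,\qquad\frac1T\int_T^{2T}\|\psi\|_R^2dR\le C\|\psi\|^2 .$$
Each $\psi_n$ satisfies (\ref{fas}), and $\sigma(S)$ is continuous in $\psi\in L^2$. So (b) follows from (\ref{cont}). \hfill$\Box$

\subsection{Tangential wave packets}

We prove Theorem \ref{main}(c). Take $t_i=0$, and take $\chi=1$ near an energy $E_0\in\mathcal O$ with momentum $k_0$. Let $s(\kk)$ be a smooth unit spinor of positive energy, and let $b\in C_c^\infty(\mathbb R^3)$ be nonnegative with $\|b\|=1$. Put $d=R^{1/3}$ and
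$$\widehat\phi_R(\kk)=d^{3/2}e^{-iRk_3}\,b\big(d(\kk-k_0\mathbf e_1)\big)s(\kk),\qquad\x_t=R\mathbf e_3+t\frac{k_0}{E_0}\mathbf e_1 .$$
Expand the phase around $k_0\mathbf e_1$. Up to a factor of modulus one, $e^{-itH_0}\phi_R(\x)$ equals
$$(2\pi d)^{-3/2}\Big[s(k_0\mathbf e_1)\int b+O\Big(\frac{1+|\x-\x_t|}d+\frac{|t|}{d^2}\Big)\Big].$$
The spinor $s(k_0\mathbf e_1)$ has nonzero flux. So for a small $c_0\in(0,1)$ the free wave has $|\jj|\ge cd^{-3}$ when $0\le t\le c_0d^2$ and $|\x-\x_t|\le c_0d$. At these times $\x_t$ is within $t^2/2R\le c_0d/2$ of the sphere $r=R$. The ball around $\x_t$ therefore meets the sphere in an area at least $cd^2$. So the integral of $|\jj|$ over the sphere and these times is at least $cR^{1/3}$.

Next we include the potential. Let $\widetilde\phi_R$ be $\phi_R$ cut off smoothly to $|\x-R\mathbf e_3|\le R/4$. This changes it by $O(R^{-n})$ in $H^1$. For all $t$,
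$$\|(e^{-itH}-e^{-itH_0})\widetilde\phi_R\|\le C|t|/R .$$
For $|t|\le R/2$ this follows from Duhamel's formula and finite propagation speed, and for other $t$ it is trivial. Convolve with the Fourier transforms of $\chi(E)$ and $E\chi(E)$, and use $V=O(1/r)$. This shows that $\zeta_R\big(\chi(H)e^{-itH}\widetilde\phi_R-e^{-itH_0}\phi_R\big)$ is $O(\langle t\rangle/R)$ in $H^1$. The square of its trace, integrated over $0\le t\le c_0d^2$, is $O(1)$. With (\ref{cont}) on this time interval and (\ref{sixth}) we find that $\chi(H)\widetilde\phi_R$ has $\Phi_R^{\rm abs}(\Sp)\ge c_1R^{1/3}$ for large $R$, where $c_1>0$.

Finally take $\Gamma$ large, $R_n=\Gamma^n$, and
$$\psi=\sum_{n\ge1}R_n^{-1/6}\chi(H)\widetilde\phi_{R_n}.$$
By (\ref{local}) its tail is $O(R^{-1/3})$, and $\sigma(\Sp)=\|\psi\|^2\le C\Gamma^{-1/3}$. By (\ref{uniform}), the norm $\|\cdot\|_{R_n}$ of the $l$-th term is at most $C(\Gamma^{-l/6}+\Gamma^{-|l-n|/12})$. So the $n$-th term is bounded and the others sum to $O(\Gamma^{-1/12})$. Then (\ref{cont}) gives $\Phi_{R_n}^{\rm abs}(\Sp)\ge c_1-C\Gamma^{-1/12}$ for all $n$. For large $\Gamma$ this exceeds $\sigma(\Sp)$. \hfill$\Box$

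\subsection{Flux across surfaces without energy cutoff}

We prove Theorem \ref{nocut}. Let $1=\sum_\kappa\theta_\kappa(k)$, $\kappa=1,\frac12,\frac14,\dots$, be a smooth dyadic partition of unity on $(0,\infty)$. Here $\theta_1$ is supported in $[1/2,\infty)$, and $\theta_\kappa$ in $[\kappa/2,2\kappa]$ for $\kappa<1$. Put $\psi^\kappa=\Omega_+\theta_\kappa\psi_\out$. Appendix \ref{app3} constructs the following approximation.

\begin{lem}\label{approx}
For $t\ge t_i$ one has $\psi_t^\kappa=\widetilde\psi_t^\kappa+w_t^\kappa$. The function $\widetilde\psi^\kappa$ has a far field, $\|\widetilde\psi^\kappa\|_R\le C\kappa$, and
$$\int_{t_i}^\infty\Big(\|w_t^\kappa\|^2+\kappa^{-4}\|(H-m)w_t^\kappa\|^2\Big)dt\le C\kappa^{-1+2\epsilon}.$$
The constants do not depend on $\kappa$ or $R$.
\end{lem}

In particular $w^\kappa\in L^2([t_i,\infty);H^1)$. So $\|w^\kappa\|_R\to0$ as $R\to\infty$, and each $\psi^\kappa$ has a far field. It remains to sum over small $\kappa$.

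Fix a smooth $\eta$ with $\eta(s)=0$ for $s\le1$ and $\eta(s)=1$ for $s\ge2$. For $y=\eta(2r/R)w_t^\kappa$ we have
$$\int_{r=R}|y|^2\le2\|y\|\,\|\nabla y\|,\qquad\|\nabla y\|^2\le\|(H_0-m)y\|^2+2m\|y\|\,\|(H_0-m)y\|,$$
and $\|(H_0-m)y\|\le C\|(H-m)w^\kappa_t\|+CR^{-1}\|w_t^\kappa\|$. Lemma \ref{approx} therefore gives
\begin{equation}\label{medium}
\|\psi^\kappa\|_R\le C\big(\kappa^\epsilon+R^{-1/4}\kappa^{-1/2+\epsilon}\big).
\end{equation}
We use this for $\kappa\ge\kappa_0:=R^{-1/2-\epsilon}$.

The rest, $\psi^<=\sum_{\kappa<\kappa_0}\psi^\kappa$, lies in the spectral subspace of $H$ for $[m,m+1/R]$. We claim that every $y$ in this subspace satisfies
\begin{equation}\label{point}
|y(\x)|\le CR^{-3/4}\|y\|\qquad(r=R).
\end{equation}
Indeed $y$ and $Hy$ lie in $H^1\subset L^6$. Since $V$ is bounded on $r\ge R_0$, ellipticity gives $y\in W^{1,6}$ on $r\ge 2R_0$, and hence $|y|\le C\|y\|$ there. The same holds for $R(H-m)y$. So with $z=m-1/R$, the function $(H_0-z)(\eta(2r/R)y)$ is $O(\|y\|/R)$ in both $L^2$ and $L^\infty$. The kernel of $(H_0-z)^{-1}$ is
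$$(H_0+z)\frac{e^{-\sqrt{m^2-z^2}\,r}}{4\pi r}=O\big((r^{-1}+r^{-2})e^{-cr/\sqrt R}\big).$$
Its $L^1$ norm on $r\le1$ is bounded, and its $L^2$ norm on $r\ge1$ is $O(R^{1/4})$. This proves (\ref{point}).

We now use Rosenblum's argument. By (\ref{point}), each component of $\psi_t^<(R\omega)$ is a scalar product $(g,e^{-itH_0}\psi_\out^<)$ with $\|g\|\le CR^{-3/4}$. Plancherel's theorem in $t$ and the Schwarz inequality on $\Sp$ give
$$\int|(g,e^{-itH_0}\psi^<_\out)|^2dt\le2\pi\|g\|^2\sup_k\,kE\int_{\Sp}|\widehat\psi^<_\out(k\omega')|^2d\omega'\le CR^{-3/2}\kappa_0 .$$
Hence $\|\psi^<\|_R^2\le CR^{1/2}\kappa_0=CR^{-\epsilon}$. Together with (\ref{medium}) this gives
$$\Big\|\sum_{\kappa\le\kappa_1}\psi^\kappa\Big\|_R\le C\big(\kappa_1^\epsilon+R^{-\epsilon^2}+R^{-\epsilon/2}\big).$$
Let $R\to\infty$ and then $\kappa_1\to0$. Lemma \ref{far} completes the proof. \hfill$\Box$

\section{Appendix}

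\subsection{Proof of Lemma \ref{smooth}}\label{app1}

We use a Morawetz commutator. Let $\|\phi\|=1$ and $\psi_t=\chi(H)e^{-itH}\phi$. Put $y=\eta(r/R_0)\psi_t$ and $y_1=\eta(r/R_0)H\psi_t$. They solve the Dirac equation with potential $Z/r$, up to terms $O(r^{-\rho})\psi_t$ and $O(r^{-\rho})H\psi_t$ supported in $r\ge R_0$. Also $y_1=H_0y+O(1/r)\psi_t$. Let
$$G=(L^2+r^2)^{1/2},\qquad\mathcal M=-i\big(\nabla G\cdot\nabla+\tfrac12\Delta G\big).$$
For $|\gamma|\ge1$ we have $|\partial^\gamma G|\le C\langle x\rangle^{1-|\gamma|}$ uniformly in $L$. Using $H_0^2=-\Delta+m^2$, we get
$$\frac d{dt}\re(y_1,\mathcal My)=\re\big(H_0y,i[H_0,\mathcal M]y\big)+e_1=\sum_{j,l}\big(\partial_jy,(\partial_j\partial_lG)\partial_ly\big)+e_2 .$$
Since $H$ has domain $H^1$, weighted gradients are controlled by weighted graph norms. So $|e_1|+|e_2|\le C\sum_{n=0}^2\|\langle x\rangle^{-\rho/2}H^n\psi_t\|^2$, which is integrable by (\ref{kato}). The quantity $(y_1,\mathcal My)$ is bounded, and the Hessian of $G$ is at least $L^2/G^3$. Therefore
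$$\int\|1_{2R_0\le r\le L}\nabla\psi_t\|^2dt\le CL .$$
Now let $\xi_t$ be defined like $\psi_t$, with the cutoff $\chi(E)/(E^2-m^2)$. Then
$$\psi_t=(H-\beta m)H\xi_t+\beta m(H-\beta m)\xi_t,\qquad H-\beta m=-i\al\cdot\nabla+V .$$
Apply the gradient bound to $\xi_t$ and $H\xi_t$. The terms containing $V$, and the region $r\le2R_0$, are covered by (\ref{kato}). \hfill$\Box$

\subsection{Proof of Lemma \ref{radiation}}\label{app2}

We keep the notation of Section \ref{radial} and put
$$N(L)=D+\int_D^L|v|^2dr .$$
By (\ref{apriori}), $N(L)\le CL$. Our aim is $N(L)\le CD$. In this subsection $\|\cdot\|$ is the norm of $L^2(dr;\mathfrak h)$. Identities containing $B$ are first derived for $PW$ with $P$ of finite rank. They extend to general $P$ because $W'$ and $BW$ are locally square integrable.

\medskip\noindent{\bf (I) The angular derivatives.} For $X=PW$ let $q=\langle X,iJBX\rangle$. By (\ref{sys}),
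\begin{equation}\label{q}
q'=-q/r+2|BX|^2+2\langle X,KBX\rangle+2\re\langle iJBX,F\rangle .
\end{equation}
Since $B\Pi+\Pi B=B$, we have $\langle X,KBX\rangle=2\re\langle BX,KPv\rangle$. Let $L\ge4D$. Take $\zeta$ supported in $[L/4,8L]$, equal to one on $[L/2,4L]$, with $|\zeta'|\le C/L$. Multiply (\ref{q}) by $\zeta^2$ and integrate. With $K_1=\sup K$ and (\ref{apriori}) we get
\begin{equation}\label{ell}
\|\zeta BPW\|\le2K_1\|\zeta Pv\|+CL^{-1/2}.
\end{equation}
Taking $P=1$ and summing over dyadic $L$ shows that the lemma follows from $N\le CD$. It also shows that
\begin{equation}\label{good}
\int_L^{2L}\big(|W|^2+|BW|^2\big)dr\le C_2L\qquad(L\ge2D).
\end{equation}
Call $r$ \emph{good} if $|W(r)|^2+|BW(r)|^2\le2C_2$. Every such interval contains good radii. If $P$ projects onto $|\Lambda|>32K_1L$, the term with $v$ in (\ref{ell}) can be absorbed on the left. Hence
\begin{equation}\label{high}
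\|\zeta\,\cA\,1_{|\Lambda|>32K_1L}W\|\le CL^{-1/2}.
\end{equation}

\medskip\noindent{\bf (II) Regularity in $k$.} For small $h$ let $\delta W=W(k+h)-W(k)$, and likewise for other functions. Then
$$\delta W'=iJ(\cA+Q)\delta W+iJ(2\,\delta K\,\Pi+\delta Q)W(k+h).$$
Since $\cA+Q$ is symmetric, it does not contribute to the derivative of $\langle\delta W,J\delta W\rangle$. Thus
\begin{equation}\label{wr}
\big|\langle\delta W,J\delta W\rangle'\big|\le C|h|\big(|v|^2+r^{-\rho}|W|^2\big).
\end{equation}
Choose $r_1\in(D,2D)$ with $|W(r_1)|\le C$. There $\delta W=e^{-i\Theta}Mr_1\delta u+O(|h|D)$. We have $MJM=J$, and Gauss' theorem gives for almost every $k$
$$\int_{r=r_1}\langle\delta u,J\delta u\rangle_{\mathbb C^4}=-2\operatorname{Im}\int_{r<r_1}\langle\delta u,(H-E)\delta u\rangle_{\mathbb C^4}\,d^3x .$$
By (\ref{u}), $(H-E)\delta u=\delta E\,u(k+h)+O(h)\phi$, and the integral over $k$ of the last display is $O(|h|D)$. So $\langle\delta W,J\delta W\rangle=O(|h|D)$ at $r_1$. Integrate (\ref{wr}) from $r_1$, and use $|\delta W|^2=\langle\delta W,J\delta W\rangle+2|\delta v|^2$. The result is
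\begin{equation}\label{reg}
|\delta W(r)|^2\le C|h|N(r)+8|v(r)|^2\qquad(r\ge2D).
\end{equation}

Fix $L\ge8D$. Until the end of (III), all norms in $r$ are taken over $[L/2,4L]$, and we write
$$N=N(8L),\qquad\nu=(N/L)^{1/2}.$$
We have $\|F\|^2\le CL^{1-2\rho}$. From (\ref{reg}),
$$\|\delta F\|^2\le CL^{1-2\rho}N|h|\qquad(|h|\ge1/L);$$
when $h$ is not small this is trivial. Let a hat denote the unitary Fourier transform in $k$, with kernel $e^{-ik\tau}$. Norms at fixed $\tau$ are taken in $(r,\omega)$. Averaging the last bound over $h\in[1/s,2/s]$ gives
\begin{equation}\label{dyad}
\int_{|\tau|\ge s}\|\widehat F(\tau)\|^2d\tau\le CL^{1-2\rho}N/s\qquad(1\le s\le L).
\end{equation}
Introduce two norms,
\begin{align*}
\|G\|_1&=\int_{|\tau|\le L}\|\widehat G(\tau)\|\,d\tau+L^{1/2}\|1_{|\tau|>L}\widehat G\|,\\
\|Y\|_\infty&=\sup_\tau\|\widehat Y(\tau)\|+L^{-1/2}\|Y\| .
\end{align*}
They satisfy $\int\|\widehat G(\tau)\|\,\|\widehat Y(\tau)\|d\tau\le\|G\|_1\|Y\|_\infty$ and $\|G\|_1\le CL^{1/2}\|G\|$. The bound (\ref{dyad}) holds for $kF$ as well. Applying the Schwarz inequality on each dyadic range of $\tau$, we obtain
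\begin{equation}\label{F1}
\|F\|_1+\|kF\|_1\le C\nu L^{1-\rho}\log L\le C\nu .
\end{equation}

\medskip\noindent{\bf (III) The source term.} We show that
\begin{equation}\label{source}
\int_L^{2L}|\langle k\cA W,F\rangle|\,dr\le CL^{-\rho}\log L\;N(8L).
\end{equation}
Let $P$ project onto $|\Lambda|\le32K_1L$, so that $BP$ is bounded on the interval uniformly in $L$. Put
$$X=PW,\qquad\cA_0=2k\Pi+B,\qquad Y=iJ\cA_0X .$$
By (\ref{ell}), $\|Y\|+\|BX\|\le CN^{1/2}$. The anticommutation of $J$ and $B$ gives
\begin{equation}\label{square}
(iJ\cA_0)^2=-2ik\,(iJ\cA_0)+B^2 .
\end{equation}
So (\ref{sys}) implies
$$X'=Y+G,\qquad Y'=-2ikY+B^2X+G_1,$$
where
$$G=PF+2iJ(K-k)Pv,\qquad G_1=iJ\cA_0G-ir^{-1}JBX .$$
The terms of $G$ and $G_1$ which do not contain $F$ have $L^2$ norm $O(N^{1/2}/L)$. With (\ref{F1}) this gives $\|G\|_1+\|G_1\|_1\le C\nu$.

The Fourier transform turns $-ik$ into $\partial_\tau$. With norms and scalar products in $L^2(\Sp)$, we find
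$$\partial_r\big(|\widehat Y|^2-|B\widehat X|^2\big)-2\partial_\tau|\widehat Y|^2
=\frac2r|B\widehat X|^2+2\re\langle\widehat Y,\widehat G_1\rangle-2\re\langle B^2\widehat X,\widehat G\rangle .$$
Take a new cutoff $\zeta$, supported in $[L/2,4L]$ and equal to one on $[L,2L]$. Multiply by $\zeta^2$, and integrate over $r$ and over $\tau<\tau_0$. For every $\tau_0$ this gives
$$\|\zeta\widehat Y(\tau_0)\|^2\le C\nu^2+C\nu\big(\|\zeta Y\|_\infty+\|\zeta B^2X\|_\infty\big).$$
By (\ref{square}), $B^2X=(iJ\cA_0+2ik)Y$. On the support of $Y$ we may replace $k$ by a function in $C_c^\infty$, whose Fourier transform is integrable. Hence $\|\zeta B^2X\|_\infty\le C\|\zeta Y\|_\infty$. The last norm is finite, because $Y$ has compact support in $k$. It follows that $\|\zeta Y\|_\infty\le C\nu$.

Now write
$$\cA W=-iJY+2(K-k)Pv+\cA(1-P)W .$$
By Plancherel's theorem, the first term contributes at most $\|\zeta Y\|_\infty\|kF\|_1\le C\nu^2L^{1-\rho}\log L$ to (\ref{source}). The other two have norm $O(L^{-1/2})$, by (\ref{apriori}) and (\ref{high}), and contribute $O(L^{-\rho})$. This proves (\ref{source}).

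\medskip\noindent{\bf (IV) No wave comes in from infinity.} Let $P$ have finite rank. We show that $Pv(r)\to0$ as $r\to\infty$ through good radii.

Put $Y=iJ\cA PW$. Identity (\ref{square}) also holds with $\cA$ and $K$ in place of $\cA_0$ and $k$. It gives $|(e^{2i\Theta}Y)'|\le C_Pr^{-\rho}|W|$, which is integrable. So $e^{2i\Theta}Y$ converges in $\mathfrak h$. At good radii $Y=-2iKPv+O(1/r)$. It therefore suffices to show that $e^{2i\Theta}KW=e^{i\Theta}KMru$ tends to zero in $L^2(\Sp)$ when integrated against a smooth function of $k$.

Such an integral has the form
$$\int g_r(t)\,r\psi_t^+(r\omega)\,dt,\qquad g_r(t)=\int e^{i\Theta+iEt}g(E,r)\,dE,$$
with $g(\cdot,r)$ bounded in $C_c^\infty$. The function $g_r$ is bounded. For large $r$ we have $\partial_E\Theta\ge r$, so $g_r(t)=O((r+|t|)^{-n})$ for $t\ge-r/2$. By (\ref{plus}), the norm of $r\psi_t^+(r\,\cdot)$ in $L^2(\Sp)$ is bounded, and is $O(|t|^{-n})$ for $t\le-r/2$. So the integral tends to zero.

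\medskip\noindent{\bf (V) The weighted identity.} For $X=PW$ with $P$ of finite rank, put
$$p=\langle X,k\cA X\rangle,\qquad f=\re\langle k\cA X,F\rangle .$$
By (\ref{sys}),
$$p'=2\langle Pv,kK'Pv\rangle-r^{-1}\langle X,kBX\rangle+2f .$$
We use $(rK)'=k$ for the first of the following relations. For the second we use (\ref{q}) and drop the nonnegative term $|BX|^2/r$:
$$(rp)'=2|kPv|^2+2rf,\qquad\Big(p+\frac q{2r}\Big)'\ge2f-\frac C{r^2}\big(|W|^2+|BW|^2\big).$$
The constant does not depend on $P$. At good radii $p$ and $q$ are bounded uniformly in $P$, and by (IV) they tend to zero along such radii. For good $T$, the second relation and (\ref{good}) therefore give
$$Tp(T)\le C+2T\int_T^\infty|f|\,dr .$$
Integrate the first relation from a good radius in $[8D,16D]$ to $T$. Then let $P\uparrow1$, which is allowed since $|\cA W|\,|F|$ is integrable. With (\ref{source}) we arrive at
\begin{equation}\label{close}
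N(T)\le CD+C\sum_{L=2^jD,\ j\ge3}\min(1,T/L)\,L^{-\epsilon}\log L\;N(8L).
\end{equation}
Since $N$ is increasing, this holds for all $T\ge D$ with a larger constant.

Suppose that $N(L)\le CD(L/D)^a$ for all $L\ge D$, with $0\le a\le1$. This is true for $a=1$. Put $a'=\max(a-\epsilon/3,0)$. In (\ref{close}) use
$$\min(1,T/L)\le(T/L)^{a'},\qquad L^{-\epsilon}\log L\le C(L/D)^{-2\epsilon/3}.$$
We get
$$N(T)\le CD+CD(T/D)^{a'}\sum_L(L/D)^{-\epsilon/3}\le CD(T/D)^{a'} .$$
After finitely many repetitions the exponent is zero. \hfill$\Box$

\subsection{Proof of Lemma \ref{approx}}\label{app3}

Fix $\kappa$ and put $b(E,\omega)=-iE\,\theta_\kappa(k)\widehat\psi_\out(k\omega)$. It satisfies $(kJ+\beta m)b=Eb$. Let $|\cdot|_n$ be the norm of $H^n(\Sp)$, and set
$$[b]^2=\int\big(|b|_2^2+\kappa^4|\partial_Eb|_1^2\big)dE .$$
By (\ref{class}),
\begin{equation}\label{b}
[b]\le C\kappa,\qquad[(E-m)b]\le C\kappa^3 .
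\end{equation}

\medskip\noindent{\bf (I) The phase.} We work in $r\ge r_\kappa=C_0\kappa^{-3+2\epsilon}\ge C_0\kappa^{-5/2}$, with $C_0$ large. There $U=Z/r+A_0$ is a small multiple of $\kappa^2$ at most. Put
\begin{align*}
K_*&=\sqrt{(E-U)^2-m^2},\\
\Psi&=kr-\frac{ZE}k\log\frac{rE}k-\int_r^\infty(K_*-K-\mathbf A\cdot\omega)(r'\omega)\,dr',
\end{align*}
with $K=k-ZE/(kr)$ as before. Then $\partial_r\Psi+\mathbf A\cdot\omega=K_*$. The $n$-th derivative of $K_*$ with respect to $U$ or $E$ is $O(\kappa^{1-2n})$ for $n\ge1$. Taylor's formula in $U$ gives
$$|K_*-K|+\kappa^2|\partial_E(K_*-K)|\le C\big(\kappa^{-1}r^{-\rho}+\kappa^{-3}r^{-2}\big).$$
Angular derivatives fall only on the terms containing $A_\mu$. We conclude that
\begin{equation}\label{phase}
|\partial_rK_*|\le\frac C{\kappa r^2},\qquad|\nabla_\omega\Psi|+|\nabla^2_\omega\Psi|\le\frac C{\kappa r^{\epsilon}},\qquad|\partial_E\Psi|\le\frac{Cr}\kappa .
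\end{equation}
An additional derivative $\partial_E$ in the first two bounds costs a factor $\kappa^{-2}\le r/\kappa$.

\medskip\noindent{\bf (II) The approximate eigenfunction.} Let
$$\mathcal D_\pm=\al\cdot(-i\nabla+\mathbf A)+\beta m\pm(E-U),$$
so that $H-E=\mathcal D_-+V_2$. We have
$$\mathcal D_-\mathcal D_+=(-i\nabla+\mathbf A)^2-K_*^2+O(r^{-2}),$$
where the last term is a matrix independent of $E$. Define
$$b_r=e^{r^{-2}\Delta_\omega}b,\qquad c=\eta(r/r_\kappa)\,b_r,\qquad u=\frac1{2E}\mathcal D_+\Big(\frac{e^{i\Psi}}r\,c\Big),\qquad g=(H-E)u .$$
The smoothing of $b$ is needed because (\ref{class}) provides only two derivatives. Let $\mathbf a=r^{-1}\nabla_\omega\Psi+\mathbf A_{\rm tan}$, where $\mathbf A_{\rm tan}$ is the tangential part of $\mathbf A$. By (\ref{phase}), $\mathbf a$ and $\nabla_\omega\mathbf a$ are $O(\kappa^{-1}r^{-\rho})$. A direct computation gives
\begin{multline*}
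re^{-i\Psi}\big((-i\nabla+\mathbf A)^2-K_*^2\big)\frac{e^{i\Psi}}r\,c\\
=-c''-2iK_*c'-iK_*'c+(-ir^{-1}\nabla_\omega+\mathbf a)^2c .
\end{multline*}
We have $K_*/E\le C\kappa$ and $b_r'=-2r^{-3}\Delta_\omega b_r$. Also $|ru|_0\le C|b|_1$. Therefore
$$|rg|_0\le Ce(r)|b|_1+C\min\big(r^{-2}|b|_2,\;r^{-1}|b|_1\big),$$
where
$$e(r)=\kappa r^{-1}1_{r\le2r_\kappa}+\kappa^{-1}r^{-2}+\kappa^{-2}r^{-2\rho}+r^{-\rho-1/2}.$$
When $\partial_E$ falls on the phase or on a coefficient, it costs a factor $Cr/\kappa$. When it falls on $b$, we use the second entry of the minimum. Since $\kappa^{-2}(e(r)+r^{-1})\le2re(r)/\kappa$, the norms in $L^2(dE\,d^3x)$ satisfy
$$\|\partial_Eg\|+\kappa^{-2}\|g\|\le C\kappa^{-1}[b]\,\|re\|_{L^2(r_\kappa,\infty)} .$$
By the choice of $r_\kappa$,
$$\|re\|_{L^2(r_\kappa,\infty)}\le C\big(\kappa r_\kappa^{1/2}+\kappa^{-1}r_\kappa^{-1/2}+\kappa^{-2}r_\kappa^{-1/2-2\epsilon}+1\big)\le C\kappa^{-1/2+\epsilon}.$$
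Thus
\begin{equation}\label{g}
\|\partial_Eg\|+\kappa^{-2}\|g\|\le C\kappa^{-3/2+\epsilon}[b] .
\end{equation}

Let $\widetilde\psi_t=(2\pi)^{-1/2}\int e^{-iEt}u\,dE$, and define $g_t$ likewise. Then $(H-i\partial_t)\widetilde\psi_t=g_t$. Plancherel's theorem gives $\|\widetilde\psi\|_R\le C[b]\le C\kappa$. Moreover $(kJ+\beta m+E)b=2Eb$. So by dominated convergence $e^{-i\Theta}ru$ tends in $L^2(dE\,d\omega)$ to $e^{-iZ(E/k)\log(E/k)}b$. This is a far field of $\widetilde\psi$.

\medskip\noindent{\bf (III) The remainder.} Let $w_t=\psi^\kappa_t-\widetilde\psi_t$. It depends linearly on $b$. Suppose first that $b$ is smooth with compact support. Then
$$r\widetilde\psi_t(r\omega)=\frac1{\sqrt{2\pi}}\int e^{i(kr-Et)}\Big(e^{-iZ(E/k)\log(rE/k)}b+o(1)\Big)dE\qquad(r\to\infty).$$
The $E$-derivatives of the amplitude, and of its gradient in $\x$, grow at most like powers of $\log r$. Integration by parts in $E$ shows that $\widetilde\psi_t$ is a differentiable function of $t$ with values in $H^1$. At the stationary point $rE/k=t$, and the leading term of the stationary phase expansion is exactly the one in (\ref{cones}). Hence $\|w_t\|\to0$ as $t\to\infty$.

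Since $i\partial_tw=Hw+g$, we have $\|w_t\|\le\int_t^\infty\|g_s\|ds$. Hardy's inequality, Plancherel's theorem and (\ref{g}) give
$$\int_{t_i}^\infty\|w_t\|^2dt\le4\int_{t_i}^\infty(t-t_i)^2\|g_t\|^2dt\le C\kappa^{-3+2\epsilon}[b]^2 .$$
Next, $(H-m)w=(i\partial_t-m)w-g$, and $(i\partial_t-m)w$ is the remainder belonging to $(E-m)b$. Hence
$$\int_{t_i}^\infty\|(H-m)w_t\|^2dt\le C\kappa^{-3+2\epsilon}\big([(E-m)b]^2+\kappa^4[b]^2\big).$$
A general $b$ is a limit of smooth compactly supported ones in the norm $[b]+[(E-m)b]$: truncate, mollify, and project back onto $(kJ+\beta m)b=Eb$. The slight enlargement of the support does not affect the estimates, so both bounds pass to the limit. Inserting (\ref{b}) proves the lemma. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AP} W.~O.~Amrein, D.~B.~Pearson, Flux and scattering into cones for long range and singular potentials, J. Phys. A 30 (1997), 5361--5379.

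\bibitem{AZ} W.~O.~Amrein, J.~L.~Zuleta, Flux and scattering into cones in potential scattering, Helv. Phys. Acta 70 (1997), 1--15.

\bibitem{BG} A.~Berthier, V.~Georgescu, On the point spectrum of Dirac operators, J. Funct. Anal. 71 (1987), 309--338.

\bibitem{CNS} J.~M.~Combes, R.~G.~Newton, R.~Shtokhamer, Scattering into cones and flux across surfaces, Phys. Rev. D 11 (1975), 366--372.

\bibitem{DR} M.~Dafermos, I.~Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, arXiv:0910.4957.

\bibitem{DDGZ} M.~Daumer, D.~D\"urr, S.~Goldstein, N.~Zangh\`\i, On the flux-across-surfaces theorem, Lett. Math. Phys. 38 (1996), 103--116.

\bibitem{DAP} G.~F.~Dell'Antonio, G.~Panati, Zero-energy resonances and the flux-across-surfaces theorem, arXiv:math-ph/0110034.

\bibitem{Dollard} J.~D.~Dollard, Scattering into cones I: Potential scattering, Commun. Math. Phys. 12 (1969), 193--203.

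\bibitem{DMP} D.~D\"urr, T.~Moser, P.~Pickl, The flux-across-surfaces theorem under conditions on the scattering state, arXiv:math-ph/0408014.

\bibitem{DP} D.~D\"urr, P.~Pickl, Flux-across-surfaces theorem for a Dirac particle, J. Math. Phys. 44 (2003); arXiv:math-ph/0207010.

\bibitem{GY} Y.~G\^atel, D.~Yafaev, Scattering theory for the Dirac operator with a long-range electromagnetic potential, J. Funct. Anal. 184 (2001), 136--176.

\bibitem{GM} V.~Georgescu, M.~M\u antoiu, On the spectral theory of singular Dirac type Hamiltonians, J. Operator Theory 46 (2001), 289--321.

\bibitem{IS} T.~Ikebe, Y.~Sait\=o, Limiting absorption method and absolute continuity for the Schr\"odinger operator, J. Math. Kyoto Univ. 12 (1972), 513--542.

\bibitem{Landau} L.~J.~Landau, Bessel functions: monotonicity and bounds, J. London Math. Soc. 61 (2000), 197--215.

\bibitem{Nagao} T.~Nagao, On the flux-across-surfaces theorem for short-range potentials, Ann. Henri Poincar\'e 5 (2004).

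\bibitem{PU} A.~Posilicano, S.~Ugolini, Scattering into cones and flux across surfaces in quantum mechanics: a pathwise probabilistic approach, arXiv:math-ph/0207042.

\bibitem{RS} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics III, Academic Press, 1979.

\bibitem{Tataru} D.~Tataru, On the regularity of boundary traces for the wave equation, Ann. Scuola Norm. Sup. Pisa 26 (1998), 185--206.

\bibitem{TDM} S.~Teufel, D.~D\"urr, K.~M\"unch-Berndl, The flux-across-surfaces theorem for short range potentials and wave functions without energy cutoffs, J. Math. Phys. 40 (1999), 1901--1922.

\bibitem{Thaller} B.~Thaller, The Dirac Equation, Springer, 1992.

\bibitem{Yang} S.~Yang, Global stability of solutions to nonlinear wave equations, Selecta Math. 21 (2015).

\end{thebibliography}
\end{document}
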